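\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tG}{\tilde{\mathbb{G}}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zl}{\mathbb{Z}/\ell}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\hEt}{\hat{\mathrm{Et}}\,}
\newcommand{\LhEt}{\mathrm{L}\hat{\mathrm{Et}}\,}
\newcommand{\Dh}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kh}{\mathcal{K}}
\newcommand{\Mh}{\mathcal{M}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Qh}{\mathcal{Q}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\SHh}{\mathcal{SH}}
\newcommand{\hSh}{\hat{\mathcal S}}
\newcommand{\hSHht}{\hat{\mathcal{SH}}_2}
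\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Stable \'etale realization via the Kummer tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Quick's theorem that the \'etale topological type extends to a functor from the stable motivic homotopy category of an arbitrary field to profinite spectra. The geometric input is the $\Zl$-cohomology of $\A^1$ and $\Gm$, together with \'etale descent. We need no rigidity theorem, no general K\"unneth formula and no smash product of profinite spectra.
\end{abstract}

\section{Introduction}
Realization functors allow one to study motivic spectra by topological means. Over the complex numbers one takes complex points. This operation preserves products and turns $\Pro^1$ into a sphere, so it passes from spaces to spectra at once. Over a general field $k$ its substitute is the \'etale topological type of Artin--Mazur \cite{AM} and Friedlander \cite{Fr}, completed at a prime $\ell\neq\mathrm{char}\,k$. Isaksen \cite{Is} and Schmidt \cite{Sch} extended this functor $\hEt$ to motivic spaces. But $\hEt$ does not preserve products, and $\hEt\Pro^1_k$ is a sphere twisted by the cyclotomic character. How much does one have to know about this twist in order to fill in the diagram
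$$\begin{array}{ccc}
\mbox{pointed motivic spaces} & \longrightarrow & \mbox{pointed profinite spaces over }\hEt k\\
\downarrow & & \downarrow\\
\mbox{motivic $\Pro^1$-spectra} & \dashrightarrow & \mbox{profinite $S^2$-spectra over }\hEt k\,?
\end{array}$$
Our aim is to show that one class in $H^1(\Gm,\mu_\ell)$ suffices.

The existence of the lower arrow is the main theorem of Quick's paper \cite{Qu}. His argument applies $\hEt$ to each space of a spectrum and identifies $\hEt\Pro^1$ with $S^2$. This identification is available over a separably closed field, but not over every field; see Remark \ref{real}. Hoyois \cite{Hoy} studied the compatibility with products over separably closed fields, and Zargar \cite{Za} constructed a stable realization in pro-spectra over algebraically closed fields. Carchedi and Elmanto \cite{CE} treated $S^1$-spectra over a general base, and named the lack of a K\"unneth formula as the obstacle for $\Pro^1$-spectra.

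For arbitrary fields, the shortest route that we know in the literature goes through Bachmann's rigidity theorem \cite{Ba1}, \cite[Theorem 3.1]{Ba2}. It gives a realization in $\ell$-complete \'etale sheaves of spectra; see also \cite{RTW} for a solid realization. Bachmann constructs an invertible twisting spectrum in the pro-\'etale topology, descends it to the \'etale topology, develops \'etale cohomology with spectral coefficients, and then compares the twisting spectrum with $\Gm$. We will need none of these steps for the following result, which contains Theorem 1.1 of \cite{Qu}.

\begin{theorem}\label{main}
Let $k$ be any field and $\ell$ a prime invertible in $k$. There is an exact functor
$$\LhEt:\SHh(k)\to\hSHht/\hEt k$$
which preserves coproducts, together with a natural isomorphism
$$\LhEt(\Sigma^\infty_{\Pro^1}A)\cong\Sigma^\infty\hEt A$$
for pointed motivic spaces $A$, and in particular for pointed smooth schemes.
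\end{theorem}

If $k$ contains all $\ell$-power roots of unity, our functor is computed by applying $\hEt$ levelwise, as in \cite{Qu}. Over any field it produces the expected Tate twists. Both facts are shown in Proposition \ref{values}.

The proof imitates an elementary picture: a path in the universal cover of the circle, joining two adjacent lifts of the base point, projects to a generating loop. The universal cover of $\Gm$ is its tower of $\ell$-th power maps, and an adjacent lift of $1$ is a compatible system of primitive roots of unity. So $\Gm$ becomes a circle over the tower $Z$ of all such systems, as one checks on the Kummer class (Proposition \ref{key}). Since $Z$ covers $\Spec k$, a formal argument (Lemma \ref{invert}) shows that $\Gm$ is invertible in a localization of presheaves of spectra through which $\hEt$ factors. We never have to identify this localization, or to write down the inverse of $\Gm$. This is where the work is saved, and it is also why we do not recover rigidity.

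Two guiding ideas come from Bachmann \cite{Ba1}: to make $\Gm$ invertible by localizing $S^1$-spectra, and to remove the twist on a pro-\'etale cover. Our map $u$ below is a variant of the construction of Bott elements from roots of unity, cf.\ \cite{Ba1}, \cite{BEO}. Extending a functor from schemes and checking relations in cohomology is the method of Dugger \cite{Du} and Isaksen \cite{Is}. Lemma \ref{invert} is a form of the principle that invertibility is local, and we prove it by Lambek's device of adjoining an indeterminate to a category \cite[Part I]{LS}. Our contribution is the direct proof assembled from these ideas.

The paper is organized as follows. Section 2 recalls the target category and verifies the formal properties that we use. Section 3 contains the computation with the Kummer tower, the proof of the theorem, and some values of the functor. We use the language of $\infty$-categories \cite{HTT}, \cite{HA}.

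\section{Profinite spectra over a base}
\subsection{Profinite spaces}
Let $\hSh$ be the category of simplicial profinite sets with Morel's model structure \cite{Mo}. Its cofibrations are the monomorphisms, and its weak equivalences are the maps which induce quasi-isomorphisms on the complexes $C^*(-;\Zl)$ of continuous cochains. This structure is simplicial and fibrantly generated, and its opposite is combinatorial; see \cite[\S 7]{BHH} or \cite[\S 5 and Corollary 6.7]{BM}.

Fix $B\in\hSh$. A \emph{pointed profinite space over $B$} is a map $X\to B$ with a section. These objects inherit a simplicial model structure from $\hSh$, again with combinatorial opposite. Let $\Hh$ be its underlying $\infty$-category. It is pointed and $\Hh^{\mathrm{op}}$ is presentable, so $\Hh$ has all small limits and colimits. Write $\tilde C(X)=C^*(X,B;\Zl)$.

\begin{lemma}\label{cochains}
The functor $\tilde C:\Hh^{\mathrm{op}}\to D(\Zl)$ detects equivalences and takes colimits in $\Hh$ to limits.
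\end{lemma}
\begin{proof}
The first claim holds because $C^*(X;\Zl)=\tilde C(X)\oplus C^*(B;\Zl)$. On the model category, $\tilde C$ takes colimits to limits. It takes monomorphisms to surjections, since a locally constant function on a closed subset of a profinite set extends. As all objects are cofibrant, $\tilde C$ takes homotopy coproducts and homotopy pushouts to homotopy products and homotopy pullbacks.
\end{proof}

\subsection{Profinite spectra}
The functor $S^2\wedge\cdot$ on pointed spaces over $B$ is the fibrewise double suspension. Let
$$\Dh=\lim\big(\cdots\stackrel{\Omega^2}{\longrightarrow}\Hh\stackrel{\Omega^2}{\longrightarrow}\Hh\big)$$
be the $\infty$-category of the corresponding $\Omega$-spectra. Its homotopy category is $\hSHht/B$, the stable homotopy category of profinite $S^2$-spectra over $B$.

\begin{lemma}\label{target}
The $\infty$-category $\Dh$ is stable and cocomplete, and the functor $\Omega^\infty:\Dh\to\Hh$ has a left adjoint $\Sigma^\infty$.
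\end{lemma}
\begin{proof}
Stability holds by \cite[1.4.2.17 and 1.4.2.24]{HA}. Since $\Omega^2$ preserves limits, $\Dh^{\mathrm{op}}$ is a limit of presentable $\infty$-categories along colimit-preserving functors. So it is presentable, and its projection to $\Hh^{\mathrm{op}}$ preserves colimits \cite[5.5.3.13]{HTT}. Hence $\Dh^{\mathrm{op}}$ is complete and the projection has a right adjoint \cite[5.5.2.4 and 5.5.2.9]{HTT}.
\end{proof}

The proof of Theorem \ref{main} uses nothing else about $\Dh$. It therefore applies verbatim if one presents the target by a stable model category of spectra, as is done in \cite{Qu}.

\section{The stable \'etale realization}
Let $\Sm/k$ be the category of smooth separated $k$-schemes of finite type; one may equally restrict to quasi-projective ones. For $X\in\Sm/k$ let $\hEt X\in\hSh$ be the profinite completion of Friedlander's \'etale topological type. From now on $B=\hEt k$. We use three classical facts, valid for all $X\in\Sm/k$ and $j\in\Z$.
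\begin{enumerate}
\item[(E1)] There is a natural equivalence $C^*(\hEt X;\Zl)\simeq R\Gamma_{\et}(X,\Zl)$ \cite[Proposition 5.9]{Fr}. On the level of complexes, both sides map quasi-isomorphically to $\colim_U\mathrm{Tot}\,I(U_\bullet)$, where $U_\bullet$ runs through the rigid hypercoverings of $X$ and $I$ is an injective resolution of $\Zl$ on the big \'etale site.
\item[(E2)] The presheaf $R\Gamma_{\et}(-,\mu_\ell^{\otimes j})$ satisfies \'etale descent, hence Nisnevich excision, and is $\A^1$-invariant \cite[III and VI.4.20]{Mi}.
\item[(E3)] Let $\kappa\in H^1_{\et}(\Gm,\{1\};\mu_\ell)$ be the class of the Kummer torsor $x\mapsto x^\ell$. Then $a\mapsto a\times\kappa$ is an isomorphism
$$H^{i-1}_{\et}(X;\mu_\ell^{\otimes(j-1)})\stackrel{\cong}{\longrightarrow}H^i_{\et}(X\times\Gm,X\times\{1\};\mu_\ell^{\otimes j}).$$
This is the Gysin sequence of $X\times\{0\}\subset X\times\A^1$ \cite[VI.5]{Mi}, in which $a\times\kappa$ has residue $\pm a$.
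\end{enumerate}

\subsection{Realization of towers}
\paragraph{The functor $\hEt$}
Let $\Th$ be the category of towers $Y=(Y_1\leftarrow Y_2\leftarrow\cdots)$ in $\Sm/k$, with levelwise morphisms. It is essentially small, has finite products, and contains $\Sm/k$ as the constant towers. Put $\hEt Y=\lim_n\hEt Y_n$, the limit being taken in $\hSh$. Then $C^*(\hEt Y;\Zl)=\colim_nC^*(\hEt Y_n;\Zl)$.

Let $\Ph$ be the $\infty$-category of presheaves of pointed spaces on $\Th$, with the objectwise smash product. As a pointed $\infty$-category it is freely generated under colimits by the objects $Y_+$, $Y\in\Th$. We may thus make the following definition.

\begin{defn}
Let $\hEt:\Ph\to\Hh$ be the colimit-preserving functor with $\hEt(Y_+)=\hEt Y\sqcup B$. Let $\Gamma(-,j):\Ph^{\mathrm{op}}\to D(\Zl)$ be the functor which takes colimits in $\Ph$ to limits and satisfies
$$\Gamma(Y_+,j)=\colim_nR\Gamma_{\et}(Y_n,\mu_\ell^{\otimes j}).$$
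We write $H^i(-,j)$ for its cohomology groups. A map $f$ in $\Ph$ is a \emph{universal equivalence} if $\Gamma(Y_+\wedge f,j)$ is an equivalence for all $Y\in\Th$ and all $j$.
\end{defn}

By (E1) and Lemma \ref{cochains} we have $\tilde C\circ\hEt\simeq\Gamma(-,0)$. Consequently,
\begin{equation}\label{detect}
\hEt f\mbox{ is an equivalence if and only if }\Gamma(f,0)\mbox{ is one.}
\end{equation}
The cohomology of the mapping cone of a map of towers $f$ is the colimit of the relative \'etale cohomology groups of the maps $f_n$. In particular it has the usual products.

\paragraph{The Kummer tower}
Let $\tG$ be the tower with $\tG_n=\Gm$ and transition maps $x\mapsto x^\ell$. Define $\pi:\tG\to\Gm$ by $\pi_n(x)=x^{\ell^n}$, and point both $\tG$ and $\Gm$ by $1$. Let $Z\subset\tG$ be the subtower in which $Z_n$ is the scheme of primitive $\ell^n$-th roots of unity. Each $Z_n\to\Spec k$ is a finite \'etale cover. Since $\pi$ maps $Z$ to $1$, we have a commutative square of presheaves of pointed sets
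$$\begin{array}{ccc}
Z_+&\longrightarrow&\tG\\
\downarrow&&\phantom{\scriptstyle\pi}\downarrow{\scriptstyle\pi}\\
\ast&\longrightarrow&\Gm.
\end{array}$$
Let $K$ be the cofibre of $\pi$ in $\Ph$. The square induces a map of vertical cofibres
$$u:Z_+\wedge S^1\to K.$$
Using the diagonal $\delta$ of $Z$, we put
$$\bar u=(Z_+\wedge u)\circ(\delta\wedge S^1):Z_+\wedge S^1\to Z_+\wedge K.$$

\begin{prop}\label{key}
The following maps are universal equivalences:
\begin{enumerate}
\item[\rm(a)] the map $\emptyset_+\to\ast$, the projections $(X\times\A^1)_+\to X_+$ for $X\in\Sm/k$, and the maps $U_+\sqcup_{(U\times_XV)_+}V_+\to X_+$ for the elementary Nisnevich squares in $\Sm/k$;
\item[\rm(b)] the augmentation $\colim_{[m]\in\Delta^{\mathrm{op}}}(Z^{m+1})_+\to S^0$ of the \v{C}ech nerve of $Z$;
\item[\rm(c)] the canonical map $q:\Gm\to K$;
\item[\rm(d)] the map $\bar u$.
\end{enumerate}
\end{prop}
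\begin{proof}
Fix a tower $Y$ and an integer $j$.

(a) Take the product with $Y_n$, apply (E2), and pass to the colimit over $n$.

(b) Descent for the cover $Y_n\times Z_n\to Y_n$ gives
$$R\Gamma_{\et}(Y_n,\mu_\ell^{\otimes j})\simeq\mathrm{Tot}\,R\Gamma_{\et}(Y_n\times Z_n^{\bullet+1},\mu_\ell^{\otimes j}).$$
All these complexes lie in cohomological degrees $\geq0$, so the totalization commutes with the colimit over $n$.

(c) The group $H^*(Y_+\wedge\tG,j)$ is the colimit of the groups $H^*(Y_{n+}\wedge\Gm,j)$. By (E3) every element of the $n$-th group has the form $a\times\kappa$. The Kummer torsor becomes trivial when it is pulled back along $x\mapsto x^\ell$, so all transition maps are zero. Hence $\Gamma(Y_+\wedge\tG,j)=0$, which proves (c).

(d) An element of the relative group $H^1_{\et}(\pi_1;\mu_\ell)$ is given by a $\mu_\ell$-torsor on $\Gm$ together with a section of its pullback along $\pi_1$. Take the Kummer torsor, which is $\pi_1$ itself, with the tautological section. This defines $\tilde\kappa\in H^1(K,1)$ with $q^*\tilde\kappa=\kappa$.

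To compute $u^*\tilde\kappa$ we restrict the torsor to the point $1$, where it is $\mu_\ell$, and the section to $Z_1\sqcup\{1\}$, where it is the inclusion into $\mu_\ell$. The suspension isomorphism $H^1(Z_+\wedge S^1,1)\cong H^0(Z_+,1)$ sends such a pair, up to sign, to the quotient of the section over $Z_1$ by its value at the base point. Thus
$$u^*\tilde\kappa=\pm\,\zeta\times s,$$
where $\zeta\in H^0(Z_+,1)$ is the inclusion $Z_1\subset\mu_\ell$ and $s$ is the generator of $H^1(S^1;\Zl)$.

Put $Y'=Y\times Z$. By (c) and (E3), every element of $H^i(Y'_+\wedge K,j)$ is of the form $a\times\tilde\kappa$ for a unique $a\in H^{i-1}(Y'_+,j-1)$. We have
$$(Y_+\wedge\bar u)^*(a\times\tilde\kappa)=\pm\,(a\cup\zeta)\times s.$$
As $\zeta$ is a primitive $\ell$-th root of unity, it trivializes the sheaf $\mu_\ell$ on every $Y'_n$. So $a\mapsto a\cup\zeta$ is bijective, and hence so is $(Y_+\wedge\bar u)^*$.
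\end{proof}

\subsection{Realization of motivic spectra}
\paragraph{A criterion for invertibility}
Parts (b) and (d) say that $K$ is a circle locally on $\Spec k$. The next lemma turns this into invertibility.

\begin{lemma}\label{invert}
Let $\Qh$ be a cocomplete stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. Let $C$ be a cocommutative comonoid in $\Ho(\Qh)$ with comultiplication $\delta$, and let $u:C\to J$ be a map. Assume that
\begin{enumerate}
\item[\rm(i)] the objects $C\otimes M$, $M\in\Qh$, generate $\Qh$ under colimits;
\item[\rm(ii)] the map $\bar u=(C\otimes u)\circ\delta:C\to C\otimes J$ is an equivalence.
\end{enumerate}
Then $J\otimes\cdot:\Qh\to\Qh$ is an equivalence. If in addition $z:\one\to C$ is a map of comonoids, then $uz:\one\to J$ is an equivalence.
\end{lemma}
\begin{proof}
Let $\Kh$ be the Kleisli category of the comonad $C\otimes\cdot$ on the ordinary category $\Ho(\Qh)$. It has the same objects as $\Qh$, its morphism sets are $\Kh(M,N)=[C\otimes M,N]$, and its composition is
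$$g\bullet f=g\circ\bar f,\qquad\mbox{where }\ \bar f=(C\otimes f)\circ(\delta\otimes M):C\otimes M\to C\otimes N.$$
Consider $u_M=u\otimes M\in\Kh(M,J\otimes M)$. The map $\overline{u_M}=\bar u\otimes M$ is invertible by (ii). Hence $g\mapsto g\bullet u_M$ is bijective for every target, and $u_M$ is an isomorphism in $\Kh$.

For $f\in\Kh(M,N)$ regard $J\otimes f$ as an element of $\Kh(J\otimes M,J\otimes N)$, by interchanging the factors $J$ and $C$. Then
$$(J\otimes f)\bullet u_M=u_N\bullet f,$$
since both sides equal $(u\otimes f)\circ(\delta\otimes M)$; for the left side this uses cocommutativity. As $u_M$ and $u_N$ are isomorphisms, $f\mapsto J\otimes f$ is a bijection
$$[C\otimes M,N]\to[J\otimes C\otimes M,J\otimes N]$$
for all $M$ and $N$. Shifting $N$, we get an equivalence of mapping spectra. Since $J\otimes\cdot$ preserves colimits, (i) implies that it is fully faithful. Its essential image is then closed under colimits, and it contains every $C\otimes M\simeq J\otimes C\otimes M$. By (i) it is all of $\Qh$.

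Finally, a comonoid map $z$ defines a functor $\Kh\to\Ho(\Qh)$ by $f\mapsto f\circ(z\otimes M)$. It sends the isomorphism $u_{\one}$ to $uz$.
\end{proof}

\paragraph{A localization of $S^1$-spectra}
Let $\Sp(\Ph)$ be the $\infty$-category of presheaves of spectra on $\Th$. Let $\Qh$ be its Bousfield localization at the set of maps
\begin{equation}\label{relations}
\Sigma^m\Sigma^\infty(Y_+\wedge f),\qquad m\in\Z,\quad Y\in\Th,\quad f\mbox{ as in Proposition \ref{key}}.
\end{equation}
This set is closed under shifts and under smashing with the generators $\Sigma^\infty Y_+$. Hence $\Qh$ is presentable and stable, and it inherits a smash product which preserves colimits in each variable \cite[5.5.4.15]{HTT}, \cite[2.2.1.9]{HA}. We denote objects of $\Ph$ and their images in $\Qh$ by the same letters.

Let $\Mh$ be the $\infty$-category of pointed motivic spaces, that is, the localization of pointed presheaves on $\Sm/k$ at the maps (a). Left Kan extension along the product-preserving inclusion $\Sm/k\subset\Th$ induces a symmetric monoidal, colimit-preserving functor
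$$\iota:\Mh\to\Qh.$$
By Proposition \ref{key}(a) and (\ref{detect}), the same Kan extension followed by $\hEt$ induces a colimit-preserving functor $\hEt:\Mh\to\Hh$. This is the unstable realization of \cite{Is}, completed and taken over $B$.

\begin{prop}\label{Q}
\begin{enumerate}
\item[\rm1.] Smashing with $\Pro^1$ is an equivalence $\tau:\Qh\to\Qh$.
\item[\rm2.] There is a colimit-preserving functor $F:\Qh\to\Dh$ whose composite with $\Ph\to\Qh$ is $\Sigma^\infty\circ\hEt$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Apply Lemma \ref{invert} to $C=Z_+$ with the diagonal, to $J=\Sigma^{-1}K$, and to the desuspension of $u$. Condition (i) holds because (b) gives $M\simeq\colim_{[m]}(Z^{m+1})_+\wedge M$ for every $M\in\Qh$. Condition (ii) is (d). So $K$ is invertible. We have $\Pro^1\simeq S^1\wedge\Gm$ in $\Mh$ \cite[\S3.2]{MV}, and therefore $\Pro^1\simeq S^1\wedge K$ in $\Qh$ by (c).

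2. The $\infty$-category $\Sp(\Ph)$ is the ind-completion of the Spanier--Whitehead category of finite objects of $\Ph$. It is thus the free cocomplete stable $\infty$-category on $\Th$; no presentability of the target is required for this. By Lemma \ref{target}, $\Sigma^\infty\circ\hEt$ extends to a colimit-preserving functor $\Sp(\Ph)\to\Dh$. By Proposition \ref{key} and (\ref{detect}) it inverts the maps (\ref{relations}). So it factors through $\Qh$.
\end{proof}

\paragraph{The main result}
It remains to pass from $\Mh$ to $\Pro^1$-spectra.

\begin{proof}[Proof of Theorem \ref{main}]
The category $\SHh(k)$ is the homotopy category of the $\infty$-category $\Sp^{\Pro^1}(\Mh)$ of $\Omega_{\Pro^1}$-spectra in $\Mh$. The latter is the colimit of the upper row of
$$\begin{array}{ccccccc}
\Mh&\stackrel{\Pro^1\wedge\cdot}{\longrightarrow}&\Mh&\stackrel{\Pro^1\wedge\cdot}{\longrightarrow}&\Mh&\longrightarrow&\cdots\\
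\downarrow{\scriptstyle\iota}&&\downarrow{\scriptstyle\iota}&&\downarrow{\scriptstyle\iota}&&\\
\Qh&\stackrel{\tau}{\longrightarrow}&\Qh&\stackrel{\tau}{\longrightarrow}&\Qh&\longrightarrow&\cdots
\end{array}$$
in presentable $\infty$-categories and colimit-preserving functors \cite[5.5.3.4 and 5.5.3.18]{HTT}, \cite[\S2]{Ro}. The $n$-th copy of $\Mh$ maps to the colimit by $\Sigma^{\infty-n}_{\Pro^1}$, the left adjoint of $E\mapsto E_n$. The squares commute because $\iota$ is monoidal. By Proposition \ref{Q}, the colimit of the lower row is its first term. We obtain a colimit-preserving functor $\rho:\Sp^{\Pro^1}(\Mh)\to\Qh$ with
\begin{equation}\label{rho}
\rho\circ\Sigma^{\infty-n}_{\Pro^1}\simeq\tau^{-n}\circ\iota\qquad(n\geq0).
\end{equation}
Define $\LhEt=F\circ\rho$. It preserves colimits, so the induced functor of homotopy categories is exact and preserves coproducts. Finally,
$$\LhEt\circ\Sigma^\infty_{\Pro^1}\simeq F\circ\iota\simeq\Sigma^\infty\circ\hEt,$$
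as required.
\end{proof}

\subsection{Values of the realization}
We add two descriptions of the functor just constructed. For $D\in\Dh$ put $H^i(D;\Zl)=[D,\Sigma^iH]$, where $H$ is the spectrum with spaces $B\times K(\Zl,2n)$.

\begin{prop}\label{values}
\begin{enumerate}
\item[\rm1.] For every field $k$, every $X\in\Sm/k$ and every $n\geq0$,
$$H^i\big(\LhEt(\Sigma^{\infty-n}_{\Pro^1}X_+);\Zl\big)\cong H^{i+2n}_{\et}(X;\mu_\ell^{\otimes n}).$$
\item[\rm2.] Suppose that $k$ contains all $\ell$-power roots of unity. A compatible system of primitive ones determines a natural equivalence $\theta:S^2\wedge\hEt A\simeq\hEt(\Pro^1\wedge A)$. For a $\Pro^1$-spectrum $E=(E_n,\sigma_n)$, the object $\LhEt E$ is represented by the $S^2$-spectrum with spaces $\hEt E_n$ and structure maps $\hEt(\sigma_n)\circ\theta$.
\end{enumerate}
\end{prop}
\begin{proof}
By Proposition \ref{key}, the presheaf of spectra $\Gamma(j):Y\mapsto\Gamma(Y_+,j)$ is local, so it is an object of $\Qh$.

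1. The mapping spectra $\mathrm{map}(FM,H)$ and $\mathrm{map}(M,\Gamma(0))$ agree naturally on towers, hence for all $M\in\Qh$. By (E3), multiplication with $\kappa$ gives $\Sigma^{-2}\Gamma(j-1)\simeq\tau^{-1}\Gamma(j)$. Thus $\tau^n\Gamma(0)\simeq\Sigma^{2n}\Gamma(n)$, and the claim follows from (\ref{rho}).

2. The chosen system is a map of towers $z:\Spec k\to Z$. By the last assertion of Lemma \ref{invert}, all maps in the zigzag
$$S^2\stackrel{S^1\wedge uz}{\longrightarrow}S^1\wedge K\stackrel{S^1\wedge q}{\longleftarrow}S^1\wedge\Gm\simeq\Pro^1$$
become equivalences in $\Qh$; the last step stands for a zigzag of motivic equivalences. The same holds after smashing with $A$. Since $\Gamma(0)\in\Qh$, (\ref{detect}) shows that $\hEt$ inverts the resulting maps, and this defines $\theta$. The zigzag also identifies $\tau$ with $\Sigma^2$. Applying $F\circ\rho$ to the standard presentation $E\simeq\colim_n\Sigma^{\infty-n}_{\Pro^1}E_n$ gives
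$$\LhEt E\simeq\colim_n\Sigma^{-2n}\Sigma^\infty\hEt E_n,$$
with transition maps induced by $\hEt(\sigma_n)\circ\theta$. This is the standard presentation of the stated $S^2$-spectrum.
\end{proof}

\begin{remark}\label{real}
The levelwise description cannot hold over all fields. Take $k=\R$ and $\ell=3$. By (E3), the reduced cohomology of $\hEt((\Pro^1)^{\wedge n})$ is $H^{*-2n}_{\et}(\R;\mu_3^{\otimes(-n)})$, which vanishes for odd $n$. So $\hEt\Pro^1$ is not equivalent to $S^2\wedge\hEt S^0$, and the comparison lemma in \cite[\S3.2]{Qu} needs a hypothesis on $k$. Moreover, every spectrum with the spaces $\hEt((\Pro^1)^{\wedge n})$ is stably trivial, whereas the realization $\Sigma^\infty\hEt S^0$ of the sphere spectrum has $H^0=\Z/3$. The descent along $Z$ in Lemma \ref{invert} is what gives Theorem \ref{main} for such fields.
\end{remark}

\end{document}
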